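# The Approximation Threshold of Simple Strategies in Multi-Objective MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delgrange, Katoen, Quatmann, and Randour proved that achievability by pure stationary strategies in multi-objective Markov decision processes (MDPs) is NP-complete. We determine how well this problem can be approximated. For ℓ ≥ 2 total reward objectives with values in [0,1], additive error 1 − 1/ℓ is attainable in polynomial time, and every smaller error is NP-hard. Hardness holds for acyclic MDPs with absorbing goals. If cycles are allowed, the same threshold holds for every fixed memory bound. We also give an approximation scheme parameterized by the horizon H and the error ε. On acyclic MDPs with two goals and boundedly many actions, its running time has exponent O((H/ε) log(H/ε)), which is almost optimal under the exponential time hypothesis.

## 1 Introduction

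*Multi-objective MDPs.* A controller of an MDP often has to meet several bounds on expected rewards at once. For total rewards, and hence for reaching absorbing goals, a linear program decides whether this is possible [6,11]. The resulting strategy may need randomization.

*Simple strategies.* Delgrange et al. [4] study strategies that are pure and have bounded memory. Their main complexity theorem states that achievability by a pure stationary strategy is NP-complete, already for two objectives. Their reduction encodes subset sum in an acyclic MDP with two absorbing goals. It relies on exponentially small differences between probabilities, and its instances are easy to approximate.

*Problem statement.* Pareto fronts are computed up to a precision ε, such as 0.01 in the experiments of [4]. We ask (a) for which ε achievability remains hard, and (b) how much time a given precision requires.

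*Contributions.* We consider MDPs that stop almost surely, with ℓ total reward objectives scaled to [0,1].

- The error 1 − 1/ℓ is the exact boundary between polynomial time and NP-hardness, even on acyclic MDPs (Theorem 1). With two goals, it is NP-hard to tell whether some pure stationary strategy reaches each goal with probability 1/2, or every such strategy reaches one of them with probability at least 0.99.
- The boundary is the same for pure strategies with K memory states, for every fixed K (Theorem 4).
- There is an approximation scheme that is exponential only in ℓ, the horizon, and 1/ε (Theorem 3). It is a polynomial-time scheme for every fixed discount factor and fixed ℓ. On acyclic MDPs with two goals, it almost matches a lower bound (Theorem 2).

*Related work.* NP-hardness for discounted rewards appears in [3,8]. Gerlach et al. [13] use Hamiltonian paths to show that making two reachability probabilities equal with a pure stationary strategy is strongly NP-hard, and that approximate equality is NP-hard. For stationary strategies, large gaps can also be derived from the directed two disjoint paths problem [12]. These arguments need cycles, because both graph problems are tractable on acyclic graphs.

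On the positive side, Khonji [16] gives a fully polynomial scheme for deterministic finite-horizon policies under a locality assumption on transitions. McMahan [17,18] gives fully polynomial schemes for deterministic policies that remember a budget. By Theorem 1, the locality assumption and the memory cannot both be dropped. Borrowed techniques are credited where they are used.

## 2 Preliminaries

We write [n] = {1,…,n}. All input numbers are rational, and N denotes the input size.

### 2.1 Markov Decision Processes and Strategies

Let M = ⟨S, Act, **P**, s_I⟩ be a finite MDP with at most A enabled actions per state. Let Z be a set of absorbing states, the *sinks*, with s_I ∈ S_? = S∖Z. All our MDPs are *stopping*: from every state, every strategy reaches Z almost surely.

The MDP is *acyclic* if its transition graph has no cycle in S_?. The *level* of a state is then the maximal number of steps it takes to reach Z, and the *depth* is the maximal level. The *horizon* H is an upper bound, over all strategies, on the expected number of steps from s_I to Z. In statements about acyclic MDPs, H is the depth.

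A *stationary* strategy τ gives each s ∈ S_? a distribution τ(s) on its enabled actions. It *randomizes* at s if τ(s) is not a point mass, and it is *pure* if it randomizes nowhere. As in [4], a *pure K-memory strategy* is a Mealy machine with K memory states: the current state and memory state determine the action and the next memory state.

### 2.2 Objectives

Objective j ∈ [ℓ] consists of one-step rewards r_j(s,α) ≥ 0, which vanish on Z, and a relation ∼_j ∈ {≥, ≤}. We scale rewards so that the expected total reward is at most 1 from every state under every strategy. Let val(σ) ∈ [0,1]^ℓ be the vector of expected total rewards from s_I.

Strategy σ *achieves* p if val_j(σ) ∼_j p_j for all j. It *ε-achieves* p if each of these inequalities is violated by at most ε.

**Definition 1 (Goal instance).** A *goal instance* has sinks Z = {g_1,…,g_ℓ}, and objective j is to maximize the probability of reaching Z∖{g_j}.

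Thus val_j = 1 − Pr(◊g_j). For ℓ = 2 this is the query of [4, Lemma 1].

**Fact 1 (see [1]).** Let Ω be the set of non-negative solutions of

$$\mu_\omega(s):=\sum_\alpha \omega(s,\alpha)=[s=s_I]+\sum_{s'\in S_?,\,\alpha}\mathbf P(s',\alpha,s)\,\omega(s',\alpha)\qquad(s\in S_?).$$

The expected state-action counts of every strategy lie in Ω. Conversely, ω ∈ Ω is realized by the stationary strategy τ_ω(s)(α) = ω(s,α)/μ_ω(s), with any single action chosen where μ_ω(s) = 0. The set Ω is a polytope whose vertices are realized by pure stationary strategies.

The value vector is linear in ω, and Σ_s μ_ω(s) ≤ H. We also write μ_τ(s) for the expected number of visits to s under τ.

### 2.3 Gap Problems

A *Label Cover* instance is a bipartite graph (U,V,E) without isolated vertices, together with maps π_e: [q] → [q]. A labeling λ: U ∪ V → [q] satisfies e = (u,v) if π_e(λ(u)) = λ(v).

**Fact 2 ([2,21]).** For every γ > 0, it is NP-hard to distinguish instances where some labeling satisfies all edges from instances where every labeling satisfies at most γ|E| edges.

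A 3-CNF formula with m clauses is *c-unsatisfiable* if every assignment falsifies at least cm clauses. ETH denotes the exponential time hypothesis.

**Fact 3.** There is c ∈ (0,1) such that distinguishing satisfiable from c-unsatisfiable formulas

- (a) is NP-hard, even if each variable occurs exactly five times [7];
- (b) is, under ETH, impossible in time 2^{O(m^{1−β})} for every β > 0.

Part (b) combines the sparsification lemma [14] with Dinur's PCP of quasi-linear size [5].

## 3 Deciding Approximate Achievability

> **Approximate Pure Stationary Achievability (PSMA_ε)**
>
> **Input:** MDP M, ℓ objectives, point p
>
> **Output:** Yes if a pure stationary strategy achieves p. No if none ε-achieves p. Otherwise, either answer.

For ε = 0 this is the problem PSMA of [4], restricted to our instances.

### 3.1 Complexity Results

The upper bound follows from the standard fact that a constrained optimum mixes few pure strategies (cf. [10]).

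**Lemma 1.** *If any strategy achieves p, then a pure stationary strategy (1 − 1/ℓ)-achieves p.*

*Proof.* By Fact 1, the value vectors form a polytope C ⊆ [0,1]^ℓ whose vertices belong to pure stationary strategies. Among the points of C that meet the bounds p, let z be best for the first objective. Then z is not interior to C in ℝ^ℓ, so it lies in a face of dimension at most ℓ − 1. By Carathéodory's theorem, z is a convex combination of at most ℓ vertices. One of them has weight at least 1/ℓ, and so differs from z by at most 1 − 1/ℓ in each coordinate. ∎

**Lemma 2.** *Fix ℓ ≥ 2 and 0 < θ < 1/2. For acyclic goal instances with probabilities written in unary, it is NP-hard to distinguish the following cases.*

- *(Y) Some pure stationary strategy reaches each goal with probability exactly 1/ℓ.*
- *(N) Every pure stationary strategy reaches some goal with probability at least 1 − θ.*

In the construction, probability leaks from one main path in small portions. A portion that meets the main path again is reabsorbed, because a stationary strategy cannot tell the two apart. It can escape only if a Label Cover edge is satisfied.

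*Proof.* Take an instance of Fact 2 with γ = θ/(2ℓ) and m edges. Order U and V, and number the edges by 1,…,m in the order of their endpoints in U. Put R = ⌈2/θ⌉ and T = Rm. For 1 ≤ i ≤ (ℓ−1)T, let η_i = 1/(ℓT − i + 1). Then

$$\eta_i\le \frac1T,\qquad \prod_{i=1}^{n}(1-\eta_i)=1-\frac{n}{\ell T}\quad\text{for } n\le(\ell-1)T.\tag{1}$$

*Construction.* The MDP is a sequence of (ℓ−1)R *rounds*, each with its own states, followed by a transition to g_ℓ. A round is a sequence of gadgets: first an *emitter* for each u ∈ U, then a *selector* for each v ∈ V. The last state of each gadget leads to the first state of the next. The first state of the first emitter is initial.

The selector of v has states x_0,…,x_q and y_1,…,y_{q+1}, with x_0 first and y_{q+1} last. For each b ∈ [q] and j ∈ [ℓ], it has the deterministic actions

$$x_{b-1}\to x_b,\qquad x_{b-1}\to y_{b+1},\qquad x_b\to y_b,\qquad y_b\to y_{b+1},\qquad y_b\to g_j .$$

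The first state of the emitter of u has one action for each label a ∈ [q]. This action starts a chain of states ⟨e,a⟩, one for each edge e at u in increasing order. All q chains end in the last state of the emitter.

In round h, the state ⟨e,a⟩ with e = (u,v) has a single action. With probability η_{(h−1)m+e} it *leaks* to the state x_{π_e(a)} of the selector of v in the same round. Otherwise it continues along its chain.

The MDP is acyclic, and its size and all denominators are polynomial.

*Completeness.* Let λ satisfy all edges. In each emitter, choose λ(u). In the selector of v, with b = λ(v), choose the actions along the two disjoint paths

$$x_0\cdots x_{b-1}\,y_{b+1}\cdots y_{q+1}\qquad\text{and}\qquad x_b\,y_b\,g_j,$$

where j = ⌈h/R⌉ in round h. Every leak into this selector enters at x_b and so ends in g_j. By (1), each of the m leaks of a round is taken with probability 1/(ℓT). Hence each of g_1,…,g_{ℓ−1} receives probability 1/ℓ, and so does g_ℓ.

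*Soundness.* Suppose every labeling satisfies at most γm edges, and fix a pure stationary strategy. Its *spine* is the path from s_I that follows the strategy and never leaks. The spine ends in some goal g.

Call a state ⟨e,a⟩ on the spine *open* if some path from the target of its leak to a goal avoids the spine. Consider a run that ends in a goal other than g. The last spine state on this run is open, and the run takes its leak. Hence

$$\Pr(\text{not } \Diamond g)\le \frac{\text{number of open states}}{T}.\tag{2}$$

Consider a round that the spine traverses completely. Let λ(u) be the label it chooses in the emitter of u. In the selector of v, the spine has the form

$$x_0\cdots x_i\,y_{i'}\cdots y_{q+1}\qquad\text{with } i'\in\{i,i+2\}.$$

Set λ(v) = min(i+1, q). Every path from x_b to a goal contains a state y_d of this selector with d ≥ b. If the path avoids the spine, then

$$i+1\le b\le d\le i'-1\le i+1,$$

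so b = λ(v). Thus ⟨e,λ(u)⟩ is open only if λ satisfies e, and the round has at most γm open states.

The spine enters at most one round without completing it, and that round has at most m open states. So (2) is at most ((ℓ−1)Rγm + m)/T = (ℓ−1)γ + 1/R ≤ θ. ∎

**Theorem 1.** *Fix ℓ ≥ 2 and ε ≥ 0. With ℓ objectives, PSMA_ε is solvable in polynomial time if ε ≥ 1 − 1/ℓ, and NP-hard if ε < 1 − 1/ℓ. Hardness holds for acyclic goal instances with probabilities written in unary.*

*Proof.* If ε ≥ 1 − 1/ℓ, answer Yes iff some point of Ω meets the bounds p. This is a linear program, and the answer is correct by Lemma 1.

Otherwise, apply Lemma 2 with θ < 1 − 1/ℓ − ε, and let every entry of p be 1 − 1/ℓ. In case (Y), p is achieved. In case (N), every pure stationary strategy has val_j ≤ θ < p_j − ε for some j. ∎

**Corollary 1.** *On acyclic MDPs with a sink g, it is NP-hard to approximate within any constant factor the maximum of Pr(◊g) subject to Pr(◊g) ≤ 1/2 over pure stationary strategies. This remains true if actions may depend on the current time.*

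*Proof.* Use Lemma 2 with ℓ = 2 and g = g_1. The constraint is feasible, since g_1 can be avoided. The optimum is 1/2 in case (Y) and at most θ in case (N). For the second claim, subdivide transitions so that each non-sink state can be visited at only one time. ∎

### 3.2 Dependence on the Horizon

The MDPs above have large depth. The next reduction trades depth for precision.

**Lemma 3.** *Given a 3-CNF formula with m clauses and integers B, L with BL ≥ 3m, put ρ = 1/(2B+1). In time polynomial in BL, one can construct an acyclic goal instance with ℓ = 2, A ≤ 3, and depth 2L+1 such that:*

- *if the formula is satisfiable, some pure stationary strategy has Pr(◊g_1) = ρ;*
- *if it is c-unsatisfiable, every pure stationary strategy has |Pr(◊g_1) − ρ| ≥ cρ.*

*Proof.* Add unused variables and arrange all variables in B lists of length L. Introduce a state for every variable, literal, and clause, with these transitions.

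- The initial state moves to the first variable of each list with probability 2ρ, and to each clause with probability ρ/m.
- A variable chooses one of its two literals, and a clause chooses a literal it contains.
- A literal either quits to g_1 or continues to the next variable of its list. After the last variable, it continues to g_2.

Given a satisfying assignment, let variables choose false literals and clauses choose true ones. Let exactly the true literals quit. Then Pr(◊g_1) = ρ.

Now let the formula be c-unsatisfiable, and fix a pure stationary strategy. If the path from the start of some list ends in g_1, then Pr(◊g_1) ≥ 2ρ. Otherwise, these B paths visit all variables and end in g_2. Declare the literals on them false. A clause can reach g_1 only by choosing a true literal, so Pr(◊g_1) ≤ (1−c)ρ. ∎

**Theorem 2.** *Consider PSMA_ε on acyclic goal instances with ℓ = 2 and A ≤ 3, where ε is part of the input.*

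- *(a) Unless P = NP, no algorithm is polynomial in N and 1/ε, even for depth 3.*
- *(b) Under ETH, for every β ∈ (0,1), no algorithm runs in time 2^{O((H/ε)^{1−β})}·N^{O(1)}. This holds both for H = 3 and for a fixed ε > 0.*

*Proof.* Apply Lemma 3 with p = (1−ρ, ρ) and ε = cρ/2. The choice B = 3m, L = 1 gives H = 3 and 1/ε = O(m). The choice B = 1, L = 3m gives ε = c/6 and H = O(m). Both claims follow from Fact 3. ∎

Every intermediate trade-off is covered as well, since any B ≤ 3m with L = ⌈3m/B⌉ gives H/ε = Θ(m).

## 4 Approximating the Pareto Front

Our algorithm first removes randomization from frequently visited states, and then rounds the rest.

**Definition 2 (Light strategy).** A stationary strategy τ is *δ-light* if μ_τ(s) ≤ δ at every state s where it randomizes.

### 4.1 A Linear Programming Approach

**Lemma 4.** *Let 0 < δ ≤ 1 and k = ⌈2H/δ⌉. In time (kA)^{O(k)}·N^{O(1)}, one can either find a δ-light strategy achieving p, or correctly report that no pure stationary strategy achieves p.*

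*Proof.* A *partial strategy* φ fixes one action at each state of a set F ⊆ S_?. Let Ω_φ consist of the ω ∈ Ω that meet the bounds p and have ω(s,α) = 0 for s ∈ F and α ≠ φ(s). Starting with F = ∅, search as follows.

1. If Ω_φ is empty, abandon this branch.
2. Compute t = min_{ω∈Ω_φ} max_{s∈S_?∖F} μ_ω(s), where an empty maximum is 0. If t ≤ δ, return τ_ω for a minimizer ω.
3. If |F| = k, abandon this branch. Otherwise use linear programming duality to compute a distribution w on S_?∖F such that Σ_s w(s)μ_ω(s) ≥ t for all ω ∈ Ω_φ.
4. For each s with w(s) ≥ 1/k and each action α enabled at s, recurse on φ ∪ {s ↦ α}.

The search tree has depth at most k and degree at most kA. Any returned strategy is δ-light and achieves p.

Suppose a pure stationary σ achieves p. Call s *heavy* if μ_σ(s) > δ/2. There are fewer than k heavy states. Consider a node whose φ is the restriction of σ to some heavy states, as is the case at the root. The counts of σ lie in Ω_φ and |F| < k, so the node is not abandoned. If it does not return, then

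$$\sum_s w(s)\mu_\sigma(s)>\delta.$$

States that are not heavy contribute at most δ/2 to this sum. States with w(s) < 1/k contribute at most H/k ≤ δ/2. So some heavy state has w(s) ≥ 1/k, and the node has a child of the same kind. This cannot continue forever, so the search returns a strategy. ∎

### 4.2 Acyclic MDPs

We round backwards, so that no state becomes more frequently visited before it is rounded. Within a level we use the vertex argument behind the Shapley–Folkman lemma.

**Lemma 5.** *Given a δ-light strategy τ of an acyclic MDP, one can compute in polynomial time a pure stationary σ with*

$$\|\mathrm{val}(\sigma)-\mathrm{val}(\tau)\|_\infty\le \ell\sqrt H\,\delta.$$

*For goal instances with ℓ = 2, the bound improves to δ.*

*Proof.* Make the levels h = 1,…,H pure in this order. Every transition from a non-sink state decreases the level. So, while level h is treated, each of its states s is still visited with probability μ_τ(s).

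Let Q(s,α) ∈ [0,1]^ℓ be the expected reward vector for taking α at s and then following the lower levels, which are already pure. Let W be the set of randomizing states of level h. As a function of the distributions ξ_s used at s ∈ W, the value vector equals a constant plus

$$\sum_{s\in W}\mu_\tau(s)\sum_\alpha \xi_s(\alpha)\,Q(s,\alpha).$$

The choices of (ξ_s) that preserve this sum form a polytope given by non-negativity and |W| + ℓ equations. Move to a vertex. It has at most |W| + ℓ positive entries, so at most ℓ states of W still randomize.

Round these states one at a time. Let e be the current value vector minus val(τ). Fixing α at s adds to e the vector

$$d_\alpha=\mu_\tau(s)\Big(Q(s,\alpha)-\sum_{\alpha'}\xi_s(\alpha')Q(s,\alpha')\Big).$$

We have ‖d_α‖_∞ ≤ δ and Σ_α ξ_s(α)d_α = 0. Choose α with e·d_α ≤ 0. Then ‖e‖₂² grows by at most ℓδ². There are at most ℓH such steps in total, which proves the first bound.

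For goal instances with ℓ = 2, both e and d_α are multiples of (1,−1). Then e·d_α ≤ 0 implies ‖e + d_α‖_∞ ≤ max(‖e‖_∞, δ), so the error never exceeds δ. ∎

### 4.3 Extension to Cyclic MDPs

With cycles there is no backward order. Sampling actions independently need not even preserve the expected value, since states may be revisited. Decompositions of stationary strategies into pure ones are known [9]. We use an explicit one, modeled on the matrix-forest theorem, and bound its variance. For determinantal formulas for values, see also [19].

For stationary τ, let P_τ be the transition matrix on S_?, and let Δ(τ) = det(I − P_τ). As M is stopping, det(I − zP_τ) ≠ 0 for all z ∈ [0,1], so Δ(τ) > 0. For pure stationary σ, define

$$\nu_\tau(\sigma)=\frac{\Delta(\sigma)}{\Delta(\tau)}\prod_{s\in S_?}\tau(s)(\sigma(s)).$$

Let τ[φ] follow the partial strategy φ where it is defined, and τ elsewhere.

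**Lemma 6.** *The function ν_τ is a probability distribution under which val(σ) has mean val(τ). If σ extends φ with positive probability, then conditioning on this event yields ν_{τ[φ]}.*

*Proof.* Row s of I − P_τ is the τ(s)-average of the rows for the individual actions. Multilinearity of the determinant gives Σ_σ ν_τ(σ) = 1.

By Cramer's rule, Δ(τ)·val_j(τ) is the determinant of I − P_τ with column s_I replaced by the expected one-step rewards. Row s of this matrix is again a τ(s)-average, and multilinearity gives Σ_σ ν_τ(σ)val_j(σ) = val_j(τ).

Finally, ν_{τ[φ]} is supported on the extensions of φ, and there it is proportional to ν_τ. ∎

**Lemma 7.** *If τ is δ-light and σ is drawn from ν_τ, then Var(val_j(σ)) ≤ δH for every j.*

*Proof.* Draw σ, and then draw a run s_0α_0s_1α_1… under σ. Put X_t = r_j(s_t,α_t). Since E[Σ_t X_t | σ] = val_j(σ), Lemma 6 gives

$$\mathrm{Var}(\mathrm{val}_j(\sigma))=\sum_{t\ge0}\mathbb E\big[(\mathrm{val}_j(\sigma)-\mathrm{val}_j(\tau))\,X_t\big].\tag{3}$$

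Condition on a prefix s_0α_0…s_tα_t of positive probability with s_t ∉ Z. It defines a partial strategy φ: s_i ↦ α_i. The prefix has the same probability under every σ extending φ, and probability 0 under all others. By Lemma 6, the conditional mean of val_j(σ) is therefore val_j(τ[φ]).

The strategies τ and τ[φ] differ at no more than t+1 states, and τ randomizes at each of them. So τ reaches this set of states with probability at most (t+1)δ. The two strategies behave identically until then, and their expected remaining rewards lie in [0,1]. Hence

$$|\mathrm{val}_j(\tau[\varphi])-\mathrm{val}_j(\tau)|\le(t+1)\delta.$$

The reward X_t is non-negative, is determined by the prefix, and vanishes if s_t ∈ Z. So (3) is at most

$$\delta\sum_{t\ge0}(t+1)\,\mathbb E[X_t]=\delta\sum_{i\ge0}\mathbb E\Big[\sum_{t\ge i}X_t\Big]\le\delta\sum_{i\ge0}\Pr(s_i\notin Z)\le\delta H.\qquad∎$$

**Theorem 3.** *For 0 < ε ≤ 1, PSMA_ε is solvable deterministically in time (kA)^{O(k)}·N^{O(1)}, with k as follows.*

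| Instances | k |
|---|---|
| acyclic goal instances with ℓ = 2 | O(H/ε) |
| acyclic MDPs | O(ℓH^{3/2}/ε) |
| all stopping MDPs | O(ℓH²/ε²) |

*If the algorithm answers Yes, a pure stationary strategy that ε-achieves p is found in polynomial additional time. In the last row, this step is randomized and the time is expected.*

*Proof.* Run Lemma 4 with δ = ε, δ = ε/(ℓ⌈√H⌉), or δ = ε²/(2ℓH), respectively. Answer Yes iff it returns a strategy τ. In the first two cases, Lemma 5 supplies the required pure strategy.

In the third case, Lemma 7 gives E‖val(σ) − val(τ)‖₂² ≤ ε²/2. By Markov's inequality, σ ε-achieves p with probability at least 1/2. So the answer Yes is correct.

Under ν_τ, the event σ(s) = α has probability τ(s)(α)·Δ(τ[s↦α])/Δ(τ). By Lemma 6 we can thus sample σ state by state. We evaluate each sample and repeat until one succeeds. ∎

For bounded A, the first row gives time 2^{O((H/ε) log(H/ε))}·N^{O(1)}, which almost matches Theorem 2(b). For fixed ℓ ≥ 2 and H ≥ 3, the dependence on ε in the second row is almost optimal in the same sense. A discount factor ζ < 1 is modeled by stopping with probability 1 − ζ in each step, so the third row applies with H = 1/(1−ζ).

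**Corollary 2.** *With (⌈1/ε⌉+1)^ℓ runs of this algorithm, one obtains a set of pure stationary strategies such that every point of the pure stationary Pareto front is 2ε-achieved by one of them.*

*Proof.* Run the algorithm on all points of {0, ε, …, ⌈1/ε⌉ε}^ℓ. Every strategy achieves a grid point within ε of its value vector. ∎

*Remark 1 (Non-absorbing goals).* The queries of [4] also allow goal sets that can be left. For these, Theorem 3 fails already with two objectives and depth 4, unless P = NP.

To see this, let G_i = {a_i, g_i}, and let s_I move to a_1 or a_2 with equal probability. From a_1, move to a uniformly random clause of a 3-CNF formula. From a_2, move to the variable of a uniformly random literal occurrence. Clauses and variables choose literals as in Lemma 3, and each literal chooses g_1 or g_2. The objectives are to maximize Pr(◊G_1) and Pr(◊G_2).

A satisfying assignment yields the point (1,1). Conversely, suppose (1,1) is ε-achieved, and declare the literals chosen by variables false. At most 2εm clauses lead to g_1, and at most 6εm contain a variable that leads to g_2. All other clauses are satisfied. So the problem is NP-hard for ε < c/8.

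## 5 Bounded Memory

Let PBMA_ε be defined like PSMA_ε, with pure K-memory strategies in place of pure stationary ones. The memory product of [4] turns such strategies into pure stationary strategies of an MDP with K times as many states and actions, and with the same horizon. Theorem 3 therefore carries over, with KA in place of A and a factor polynomial in K.

The soundness proof of Lemma 2 does not carry over, because memory can tell a leaked run from the spine. We instead use that a spine which terminates visits each state at most K times.

The first lemma is essentially known [20]. We prove it using the textbook reduction to Hamiltonian paths.

**Lemma 8.** *There is κ ∈ (0,1) such that it is NP-hard to distinguish digraphs on n vertices that have a Hamiltonian path from those whose vertices cannot be partitioned into fewer than κn directed paths.*

*Proof.* Take a formula from Fact 3(a). For each variable, create a row

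$$\mathit{left},\ z_0,\ a_1,b_1,z_1,\ \dots,\ a_5,b_5,z_5,\ \mathit{right},$$

with arcs in both directions between neighbors. Both ends of a row have arcs to both ends of the next row. Each clause is a further vertex. If the i-th occurrence of the variable lies in clause C, add a_i → C → b_i for a positive occurrence and b_i → C → a_i for a negative one. There are n ≤ 12m vertices.

A satisfying assignment gives a Hamiltonian path. Traverse a row from left to right iff its variable is true, and make one detour to each clause.

Conversely, consider a partition into P paths. Call a row *intact* if it contains no endpoint of a path. In an intact row, each z_i is crossed in one of the two directions. Suppose z_{i−1} and z_i were crossed in opposite directions. Then a_i and b_i would both need the clause vertex as successor, or both as predecessor, which is impossible. So all crossings in the row agree. Set its variable to true iff they go from left to right, and assign the other variables arbitrarily.

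An arc from an intact row to a clause can be used only if the corresponding literal is true. So each falsified clause either starts a path or is entered from one of the at most 2P other rows. Hence at most 11P clauses are falsified. For a c-unsatisfiable formula, P ≥ cm/11 ≥ cn/132. ∎

A *network* is a digraph with a source s without incoming arcs, a target t without outgoing arcs, and a set of other vertices that are *marked*. We require that every vertex except t has an outgoing arc, and that every cycle and every s–t walk contains a marked vertex. A *K-family* is a collection of s–t walks that together visit each vertex at most K times.

The amplification in the next proof adapts the graph product of Karger, Motwani, and Ramkumar [15].

**Lemma 9.** *Fix K ≥ 1 and 0 < γ < 1. For networks, it is NP-hard to distinguish the following cases.*

- *(Y) Some s–t walk visits each marked vertex exactly once and each vertex at most K times.*
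- *(N) Every K-family visits at most a fraction γ of the marked vertices.*

*Proof.* Take a digraph G from Lemma 8. We may assume n ≥ 2K/κ. The network D_1 has, for each vertex v of G, marked vertices v_1,…,v_K and an unmarked hub h_v. Its arcs are

- v_i → h_v for all i, and h_v → v_i for i ≥ 2;
- h_u → v_1 for each arc (u,v) of G;
- s → v_1 and h_v → t for all v.

A Hamiltonian path yields a walk as in (Y): replace each v by v_1 h_v v_2 h_v … v_K h_v.

Suppose instead that every partition of G has at least κn paths, and take a K-family. It has at most K walks, since all of them visit s. Let n_v be its number of visits to v_1. Every visit to a v_i is followed by one to h_v, so v_2,…,v_K receive at most K − n_v visits in total. Hence at least |n_v − 1| of the vertices v_1,…,v_K are missed.

The visits to the vertices v_1 trace at most K walks in G. Delete all but one occurrence of each vertex, cutting the walks at the deleted positions, and add each absent vertex as a path of its own. This partitions G into at most K + Σ_v |n_v − 1| paths. So the family misses at least κn − K ≥ κn/2 of the Kn marked vertices. It visits at most a fraction f = 1 − κ/(2K) of them.

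To obtain D_{d+1}, replace each marked vertex of D_1 by a copy of D_d. Incoming arcs enter the source of the copy, and outgoing arcs leave its target. The marked vertices are those of the copies. The result is a network, and (Y) is preserved by substituting walks.

A K-family of D_{d+1} traverses each copy at most K times, because each traversal visits the source of the copy. It thus projects to a K-family of D_1, and it restricts to a K-family in each copy. In the second case it therefore enters at most a fraction f of the copies and, by induction, visits at most a fraction f^{d+1} of the marked vertices.

Choose a constant d with f^d ≤ γ. Then D_d has polynomial size. ∎

**Theorem 4.** *Fix ℓ ≥ 2, K ≥ 1, and ε ≥ 0. With ℓ objectives and K memory states, PBMA_ε is solvable in polynomial time if ε ≥ 1 − 1/ℓ, and NP-hard if ε < 1 − 1/ℓ. Hardness holds for goal instances with probabilities written in unary.*

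*Proof.* The algorithm of Theorem 1 remains correct, since Lemma 1 applies to arbitrary strategies.

For hardness, choose 0 < θ < 1 − 1/ℓ − ε. Take a network from Lemma 9 with γ = θ/(ℓK), and let T be its number of marked vertices. Form an MDP from ℓ − 1 copies of it, with one action for each arc. The first source is initial, each target leads to the next source, and the last target leads to g_ℓ.

Number the marked vertices copy by copy, and let η_i be as in (1). Every action at marked vertex i of copy j leaks to g_j with probability η_i, and otherwise follows its arc. The MDP is stopping, because every cycle of the network contains a marked vertex. Let every entry of p be 1 − 1/ℓ.

In case (Y), follow the given walk in each copy, using memory state i at the i-th visit to a vertex. The vertex and this number identify the position on the walk. They therefore determine the next action and memory state, so this is a pure K-memory strategy. By (1), a run passes the first j copies with probability 1 − j/ℓ. Each goal is thus reached with probability 1/ℓ, and p is achieved.

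In case (N), fix a pure K-memory strategy and consider its spine, the run without leaks. Suppose the spine passes through a copy. Then no pair of a vertex and a memory state repeats in that copy, as otherwise the spine would cycle there forever. Its walk through the copy is therefore a K-family and makes at most KγT visits to marked vertices. The probability of leaking in this copy is at most Kγ.

If the spine reaches g_ℓ, then g_ℓ has probability at least 1 − ℓKγ = 1 − θ. Otherwise, the spine stays forever in some copy j and visits marked vertices infinitely often. Almost every run that reaches this copy then ends in g_j, so g_j has probability at least 1 − θ. In both cases some objective has value at most θ, and p is not ε-achieved. ∎

## 6 Conclusion

For every number ℓ ≥ 2 of objectives and every fixed memory bound, 1 − 1/ℓ is the least error attainable in polynomial time unless P = NP. In the worst case, no efficient algorithm for simple strategies has a better guarantee than the linear program for general strategies.

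Bounding the horizon makes arbitrary precision possible. For acyclic goal instances with two goals and boundedly many actions, the optimal exponent under ETH is (H/ε)^{1±o(1)}. For the other two classes in Theorem 3, we leave open whether the exponent can be reduced to nearly H/ε for fixed ℓ.
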